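\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\title[The generic Wielandt inequality for PEPS]{The generic Wielandt inequality\\ for projected entangled pair states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a generic translation-invariant PEPS tensor on $\Z^m$, of physical dimension $d\geq2$ and bond dimension $D$, is injective on every box whose volume is at least $(1+o(1))\log_dD$ times its number of boundary bonds. This matches the dimension count asymptotically. In particular, a generic tensor is normal for all $d,D\geq 2$, including the case of qubits.
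\end{abstract}
\maketitle

\section{Introduction}

Much of the theory of matrix product states \cite{FNW,PVWC} rests on one hypothesis, injectivity: the words of some fixed length $L$ in the $d$ matrices defining the state should span all $D\times D$ matrices. Bounds for $L$ are known as quantum Wielandt inequalities \cite{SPWC}. Counting words shows that $L\geq2\log_dD$ is necessary, and Igor Klep and \v Spela \v Spenko \cite{KS} proved that $L=2\lceil\log_dD\rceil$ is sufficient for generic matrices.

On the lattice $\Z^m$, matrix product states are replaced by projected entangled pair states (PEPS), and words are replaced by arrays of letters. A PEPS tensor which is injective on large boxes is called \emph{normal}. Normality is the hypothesis under which a PEPS is known to be the unique ground state of a local Hamiltonian \cite{PVCW}, and to determine its tensor up to gauge \cite{MGPSC}. Micha{\l}ek, Seynnaeve, and Verstraete \cite{MSV} showed, without an effective bound, that normality can be tested on a box depending only on the dimensions involved.

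The basic generic question is whether almost every tensor is normal, and if so, whether injectivity sets in where the dimension count predicts. The difficulty is that the \emph{same} tensor sits at every site, so one cannot route the boundary bonds to the sites by choosing tensors independently. (See \cite{CFSSM,Hastings,GLW} for the rank of tensor networks in both settings.) The best earlier result that we know is due to Yifan Jia and \'Angela Capel \cite{JC}, who take a tensor product of $m$ Klep--\v Spenko examples, one for each direction. This construction gives each direction its own tensor factor of the physical space, and yields injectivity on cubes of side $2\lceil\log_gD\rceil$, where $g=\lfloor d^{1/m}\rfloor$. It attains the optimal leading constant only when $d$ is an $m$th power, and it gives nothing when $d<2^m$, for instance for qubits or qutrits on the square lattice.

In this paper we answer the first part of the question for all $m$, $d$, and $D$, and the second part to leading order, for boxes of every shape.

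\subsection{Injectivity of PEPS tensors}
Fix integers $m,d,D\geq2$, and let $V=\C^D$ and $\Sigma=\{0,\ldots,d-1\}$. A \emph{tensor} is a family $T=(T^s)_{s\in\Sigma}$ of elements of $\End(V^{\otimes m})$. Thus $T$ has one physical index $s$, and for each direction $\mu\in\{1,\ldots,m\}$ it has an incoming and an outgoing bond index, namely those of the $\mu$th tensor factor.

A \emph{box} $\Lambda\subset\Z^m$ is a product of finite intervals, whose cardinalities $L_1,\ldots,L_m$ are its \emph{sides}. A \emph{$\mu$-line} of $\Lambda$ is a maximal set of sites of $\Lambda$ which differ only in the $\mu$th coordinate. Let $\cL(\Lambda)$ be the set of all lines of $\Lambda$. The number of bonds leaving $\Lambda$ is
\[
|\partial\Lambda|=2\,\#\cL(\Lambda)=|\Lambda|\sum_{\mu=1}^m\frac2{L_\mu}.
\]
For $x\in\Z^m$ write $|x|=x_1+\cdots+x_m$. A \emph{picture} on $\Lambda$ is a map $\sigma:\Lambda\to\Sigma$. Attach a copy of $V$ to each line, let $T^{\sigma(x)}$ act on the $m$ lines through $x$, and apply these operators in order of increasing $|x|$. (Distinct sites with the same value of $|x|$ have no line in common.) The result is an operator
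\[
T(\sigma)\in\bigotimes_{\ell\in\cL(\Lambda)}\End(V).
\]
It is the usual contraction of the network over $\Lambda$ with physical indices $\sigma$.

\begin{definition}[Cf.\ \cite{PVCW,MSV}]
The tensor $T$ is \emph{injective on $\Lambda$} if the operators $T(\sigma)$ span $\bigotimes_{\ell\in\cL(\Lambda)}\End(V)$. Equivalently, the network defines an injective linear map from the boundary bonds of $\Lambda$ to its physical indices.
\end{definition}

\begin{remark}\label{remarkopen}
Injectivity on $\Lambda$ is a Zariski open condition on $T$. So if one tensor is injective on $\Lambda$, then so is a generic tensor, and in particular Lebesgue almost every tensor. There are only countably many boxes, so almost every tensor is injective on all such boxes at once.
\end{remark}

\begin{remark}
There are $d^{|\Lambda|}$ pictures, and the space to be spanned has dimension $D^{|\partial\Lambda|}$. So no tensor is injective on $\Lambda$ unless
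\begin{equation}\label{count}
|\Lambda|\geq(\log_dD)\,|\partial\Lambda|.
\end{equation}
\end{remark}

We will use the one-dimensional theorem in the following form.

\begin{theorem}[\cite{KS}]\label{theoremKS}
Let $d,E\geq2$. For generic complex $E\times E$ matrices $X_0,\ldots,X_{d-1}$, the products of length $2\lceil\log_dE\rceil$ span the space of all $E\times E$ matrices.
\end{theorem}

Generic matrices are invertible, so the products of any greater length span as well.

\subsection{Main results}
Our first result is qualitative.

\begin{theorem}\label{theorem1}
For all $m,d,D\geq2$, almost every tensor is normal. More precisely, there exists $L_0=L_0(m,D)$ such that a generic tensor is injective on any given box whose sides are all at least $L_0$.
\end{theorem}

For a cube of side $L$, the inequality \eqref{count} reads $L\geq2m\log_dD$. This is the true threshold to leading order:

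\begin{theorem}\label{theorem2}
Fix $m\geq2$. The side of the smallest cube on which a generic tensor is injective is $(2m+o(1))\log_dD$ as $\log_dD\to\infty$, uniformly in $d\geq2$.
\end{theorem}

The same holds for boxes of arbitrary shape, with a power saving in the error term:

\begin{theorem}\label{theorem3}
For each $m\geq2$ there exists a constant $C$ with the following property. Let $d,D\geq2$ and $k=\log_dD$. If a box $\Lambda\subset\Z^m$ satisfies
\begin{equation}\label{hypothesis}
|\Lambda|\geq\Big(k+C(1+k)^{1-\frac1{m+3}}\Big)\,|\partial\Lambda|,
\end{equation}
then a generic tensor is injective on $\Lambda$.
\end{theorem}

Theorem \ref{theorem2} follows from Theorem \ref{theorem3} and \eqref{count}. Theorem \ref{theorem3} also contains Theorem \ref{theorem1}, but we prove the latter first, because it is needed for bounded $D$. We do not determine the exact threshold; see Question \ref{question}.

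In our examples every line multiplies together matrices prescribed by the letters along it. Each letter is then read by $m$ lines, and the problem is to act on these lines independently. We use two devices. The first (Lemma \ref{lemmainsertion}) inserts a commutator into one line and has no effect on any other line, at the price of many sites. The second (Lemma \ref{lemmasystem}) wastes almost no sites, but it works only after the line has been brought into a particular subspace of $V$. We apply the first device near the ends of each line and the second in between. What interference remains is triangular.

\section{Product tensors}

\begin{definition}
Let $r\geq1$. An \emph{$r$-system} consists of elements $a$ and $U(s)$ $(s\in\Sigma)$ of $\GL(V)$ such that
\[
a^r=1,\qquad U(0)=1,\qquad U(1)^2=1.
\]
For $t\in\Z$ we write $U_t(s)=a^{-t}U(s)a^t$ and $u_t=U_t(1)$; these depend only on $t$ modulo $r$. A \emph{basic commutator} is an element $ghg^{-1}h^{-1}$, where each of $g$ and $h$ is a product of at most two of the involutions $u_t$. We let $\cA_n\subset\End(V)$ denote the linear span of all products of at most $n$ basic commutators, including the empty product.
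\end{definition}

Suppose that an $r$-system is given for each direction, with the same $r$. We consider the tensor for which $T^s$ is the tensor product, over the $m$ directions, of the matrices $aU(s)$. Whenever we work on a $\mu$-line, the symbols $a$, $U_t(s)$, $u_t$, and $\cA_n$ refer to the $\mu$th system.

If $\ell$ is a line, or an interval in a line, with consecutive sites $x^1,\ldots,x^n$, we put
\[
[\sigma]_\ell=U_{|x^n|}(\sigma(x^n))\cdots U_{|x^1|}(\sigma(x^1)).
\]
Sites carrying the letter $0$ contribute nothing to this product. Since $aU(s)=a^{t+1}U_t(s)a^{-t}$ for every $t$, the operator $T(\sigma)$ is the tensor product over all lines of the matrices $a^{|x^n|+1}[\sigma]_\ell\,a^{-|x^1|}$. The powers of $a$ do not depend on $\sigma$. Thus $T$ is injective on $\Lambda$ if and only if the operators
\[
[\sigma]=\bigotimes_{\ell\in\cL(\Lambda)}[\sigma]_\ell
\]
span $\bigotimes_\ell\End(V)$.

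Call a picture $\sigma$ on a box \emph{$\mu$-neutral} if $[\sigma]_\ell=1$ for every line $\ell$ of that box whose direction is not $\mu$. The next lemma uses the familiar fact that a commutator is supported on the intersection of the supports of its arguments, as in Barrington's theorem \cite{Barrington}. Put
\begin{equation}\label{Bdef}
B(r,n)=8rn(6r)^{m-1}.
\end{equation}

\begin{lemma}\label{lemmainsertion}
Let $n\geq1$, and let $\Delta$ be a box whose sides are all at least $B(r,n)$. Fix a direction $\mu$, and for each $\mu$-line $\ell$ of $\Delta$ let $Y_\ell$ be a product of at most $n$ basic commutators. Then there is a $\mu$-neutral picture $\sigma$ on $\Delta$ such that $[\sigma]_\ell=Y_\ell$ for every $\mu$-line $\ell$ of $\Delta$.
\end{lemma}

\begin{proof}
Cut each side of $\Delta$ other than the $\mu$th into intervals with lengths in $[3r,6r)$. This divides $\Delta$ into tubes parallel to the direction $\mu$. A line in another direction is a concatenation of lines of tubes, so it suffices to treat a single tube. A tube contains at most $(6r)^{m-1}$ $\mu$-lines. By \eqref{Bdef} and concatenation, it therefore suffices to show that $8r$ consecutive layers $\{x_\mu=\mathrm{const}\}$ of the tube carry a $\mu$-neutral picture which produces a given basic commutator $ghg^{-1}h^{-1}$ on one given $\mu$-line, and $1$ on all the others.

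Index the $\mu$-lines by their transverse coordinates, and let $y=(y_\nu)_{\nu\neq\mu}$ be the given one. For each $\nu\neq\mu$, choose coordinates $y_\nu',y_\nu''$ within the tube such that $y_\nu,y'_\nu,y''_\nu$ are distinct and congruent modulo $r$. Let
\[
F'=\prod_{\nu\neq\mu}\{y_\nu,y'_\nu\},\qquad F''=\prod_{\nu\neq\mu}\{y_\nu,y''_\nu\},
\]
so that $F'\cap F''=\{y\}$. Within one layer, all sites over $F'\cup F''$ have the same value of $|x|$ modulo $r$, and every residue occurs among any $r$ consecutive layers.

Write $ghg^{-1}h^{-1}$ as a product of at most eight involutions $u_t$, spelling $g^{-1}$ and $h^{-1}$ by reversing the spellings of $g$ and $h$. Going through these factors from right to left, assign to each of them the next group of $r$ layers. For a factor $u_t$, select in its group the layer in which $|x|\equiv t$ over $y$. In this layer write the letter $1$ over $F'$ if the factor belongs to $g^{\pm1}$, and over $F''$ if it belongs to $h^{\pm1}$. Write $0$ everywhere else.

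The line $y$ receives $ghg^{-1}h^{-1}$. The other lines of $F'$ receive $gg^{-1}=1$, the other lines of $F''$ receive $hh^{-1}=1$, and the remaining $\mu$-lines see only zeros. A line of the tube in a direction $\nu\neq\mu$ lies in a single layer. It contains either no letter $1$, or exactly two, at a distance divisible by $r$. In the latter case it receives $u_t^2=1$ for some $t$.
\end{proof}

We will also need the following triangularity principle.

\begin{lemma}\label{lemmatriangular}
Let $E_1,\ldots,E_n$ be vector spaces and let $I_1,\ldots,I_n$ be nonempty sets. Suppose that we are given vectors $v_j(i_1,\ldots,i_j)\in E_j$ which, for each $j$ and each fixed $(i_1,\ldots,i_{j-1})$, span $E_j$ as $i_j$ ranges over $I_j$. Then the tensors $\bigotimes_jv_j(i_1,\ldots,i_j)$ span $\bigotimes_jE_j$.
\end{lemma}

\begin{proof}
Varying $i_n$ alone shows that the span contains $\bigotimes_{j<n}v_j(i_1,\ldots,i_j)\otimes E_n$ for all $i_1,\ldots,i_{n-1}$. Now use induction on $n$.
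\end{proof}

\section{Proof of Theorem \ref{theorem1}}\label{sectionnormal}

We first exhibit an $r$-system with $\cA_n=\End(V)$, where $r$ and $n$ depend only on $D$. We put $U(s)=1$ for $s\neq1$. It suffices to arrange that the basic commutators $c_t=(u_{t-1}u_t)^2$ generate the algebra $\End(V)$.

If $D\geq3$, let $r=D+1$ and let $V$ be the standard representation of the symmetric group of $\Z/r\Z$. Let $a$ be the cycle $j\mapsto j+1$ and let $U(1)$ be the transposition $(0\;1)$. The $c_t$ are $3$-cycles, one on each triple of consecutive points, so they generate the alternating group. This group is doubly transitive because $r\geq4$. Hence it acts irreducibly on $V$, and Burnside's theorem applies.

If $D=2$, let $r=4$ and
\[
a=\begin{pmatrix}1&0\\0&i\end{pmatrix},\qquad
U(1)=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}.
\]
Then
\[
u_{t-1}u_t=\frac12\begin{pmatrix}1-i&i^t(1+i)\\ i^{-t}(i-1)&1+i\end{pmatrix}.
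\]
This matrix has trace and determinant $1$, so $c_t=u_{t-1}u_t-1$. The differences $c_0-c_2$ and $c_1-c_3$ span the matrices with zero diagonal, and these generate $\End(V)$.

Use this system in every direction, and let $L_0=mB(r,n)$. Given a box $\Lambda$ with all sides at least $L_0$, cut each side into $m$ intervals of length at least $B(r,n)$. This divides $\Lambda$ into blocks indexed by $z\in\{1,\ldots,m\}^m$. Assign to the block $z$ the direction $\mu\equiv|z|\pmod m$, and allow only $\mu$-neutral pictures on it. Each line $\ell$ passes through exactly one block of its own direction, and the other blocks contribute $1$ to $[\sigma]_\ell$. By Lemma \ref{lemmainsertion}, we can therefore obtain $[\sigma]=\bigotimes_\ell Y_\ell$ for any family of products $Y_\ell$ of at most $n$ basic commutators. These operators span $\bigotimes_\ell\End(V)$, so our tensor is injective on $\Lambda$. Remark \ref{remarkopen} completes the proof. \qed

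\section{Proof of Theorem \ref{theorem3}}

\subsection{The matrices}
Let $Q\geq9$ be an integer, let $r=4Q$, and assume that $D\geq r^2$. Write $D=rE+\rho$ with $0\leq\rho<r$; then $\rho<E$. Let $W=\C^E$ and fix a decomposition $W=W'\oplus W''$ with $\dim W'=\rho$. We identify
\[
V=\bigoplus_{j\in\Z/r\Z}(e_j\otimes W)\;\oplus\;W_\infty,
\]
where $W_\infty$ is a copy of $W'$. An operator $M\otimes1$, with $M$ acting on the span of the $e_j$, is understood to vanish on $W_\infty$. Let $(e_j^*)$ be the dual basis, and let
\[
V_0=e_0\otimes W,\qquad K=\{5,6,\ldots,Q-2\}.
\]
Fix invertible $X_0,\ldots,X_{d-1}\in\End(W)$ as in Theorem \ref{theoremKS}, and for a word $w=w_1\cdots w_n$ over $\Sigma$ write $X(w)=X_{w_n}\cdots X_{w_1}$.

\begin{lemma}\label{lemmasystem}
Let $b\geq1$, and let $R\subset K$ have $b+2$ elements. There is an $r$-system with the following properties.
\begin{itemize}
\item[(i)] Given $w\in\Sigma^{4b}$, one can choose letters $s_t$, for those $t\in\{0,\ldots,r-1\}$ with $t\bmod Q\in R$, in such a way that the following holds. If $s_t=0$ whenever $t\bmod Q\notin K$, and the remaining $s_t$ are arbitrary, then
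\[
U_{r-1}(s_{r-1})\cdots U_0(s_0)\,(e_0\otimes v)=e_0\otimes X(w)v\qquad\text{for all }v\in W.
\]
\item[(ii)] The elements of $\cA_{3r+1}$ whose image lies in $V_0$ have no nonzero common kernel. The subspaces $Y'V_0$ $(Y'\in\cA_{3r+1})$ span $V$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $a(e_j\otimes v)=e_{j+1}\otimes v$, and let $a$ be the identity on $W_\infty$. Write $R=\{j_1<\cdots<j_{b+2}\}$. For each $i$, identify both of the spaces
\[
(e_{j_i}\otimes W)\oplus(e_{j_i+Q}\otimes W)\qquad\text{and}\qquad(e_{j_i+2Q}\otimes W)\oplus(e_{j_i+3Q}\otimes W)
\]
with $W\oplus W$. We call them the \emph{$i$th pairs}, and we call their first and second summands \emph{registers} $0$ and $1$. For $M\in\GL(W)$, let $S(M)$ be the involution $(v,v')\mapsto(M^{-1}v',Mv)$ of $W\oplus W$. Let $J_j$ be the involution of $\langle e_j,e_{j+1}\rangle\otimes W$ induced by
\[
e_j\mapsto e_j+e_{j+1},\qquad e_{j+1}\mapsto-e_{j+1}.
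\]
These maps, and the ones defined next, are extended by the identity on all summands not mentioned.

Define $U(1)=u'u''$, where
\begin{itemize}
\item $u'$ acts as $J_0$ on $\langle e_0,e_1\rangle\otimes W$, and exchanges $e_3\otimes W'$ with $W_\infty$;
\item $u''$ acts on the $i$th pairs as $S(X_1^{1-i}X_0^{i-1})$ for $1\leq i\leq b+1$, and as $S(X_0^b)$ for $i=b+2$.
\end{itemize}
These involutions have disjoint supports, so $U(1)^2=1$. For $s\geq2$, let $U(s)$ act on register $\epsilon$ of the $i$th pairs as $X_\epsilon^{-i}X_sX_\epsilon^{i-1}$, for $\epsilon\in\{0,1\}$ and $1\leq i\leq b$. Together with $U(0)=1$, this defines an $r$-system.

\smallskip
\emph{Proof of (i).} Let $V_*=\bigoplus_{f=0}^3e_{fQ}\otimes W$. If $t\bmod Q\in K\setminus R$, then every $U(s)$ fixes $a^tV_*$ pointwise, so every $U_t(s)$ fixes $V_*$ pointwise. The vector that we follow will stay in $V_*$, so the arbitrary letters have no effect on it.

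Let $t=fQ+j_i$ with $0\leq f\leq3$. Then $a^t$ carries $e_{fQ}\otimes W$ and $e_{(f+1)Q}\otimes W$ onto registers $0$ and $1$, respectively, of an $i$th pair. So $U_t(s)$ acts on these two spaces as $U(s)$ acts on the $i$th pairs. It is thus enough to show that for each $w\in\Sigma^b$, a suitable sequence of $b+2$ letters, the $i$th one acting as on the $i$th pairs, sends $(v,0)$ to $(0,X(w)v)$ for all $v$. Doing this for $f=0,1,2,3$ in turn brings us back to $e_{4Q}\otimes W=V_0$, with a word of length $4b$ applied.

Put $v_i=X_{w_i}\cdots X_{w_1}v$. We maintain the following condition for $i=0,\ldots,b$: after $i$ steps the vector lies in a single register $\epsilon$, depending only on $w$ and $i$, and equals $X_\epsilon^{-i}v_i$. This holds for $i=0$. Before step $i$ the vector is $X_\epsilon^{1-i}v_{i-1}$.
\begin{itemize}
\item If $w_i=\epsilon$, use the letter $0$. The vector already equals $X_\epsilon^{-i}v_i$.
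\item If $w_i=1-\epsilon$, use the letter $1$. The vector moves to register $1-\epsilon$ and becomes $X_{1-\epsilon}^{1-i}v_{i-1}=X_{1-\epsilon}^{-i}v_i$.
\item If $w_i\geq2$, use the letter $w_i$. The vector becomes $X_\epsilon^{-i}v_i$.
\end{itemize}
At step $b+1$ use the letter $\epsilon$, the number of the current register. In both cases the result is $(X_0^{-b}v_b,0)$. At step $b+2$ use the letter $1$, which gives $(0,v_b)$.

\smallskip
\emph{Proof of (ii).} Let $g=u_{-1}u_{-1-2Q}$. Since $u''$ commutes with $a^{2Q}$, both factors of $g$ contain the same translate $au''a^{-1}$ of $u''$. It is supported on indices congruent to $6,\ldots,Q-1$ modulo $Q$, so it commutes with the two translates of $u'$, and it cancels. Consequently $g$ is the product of $J_1$, $J_{2Q+1}$, and a cyclic permutation of the three copies $W_\infty$, $e_4\otimes W'$, $e_{2Q+4}\otimes W'$ of $W'$. In particular $g$ commutes with $u''$.

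Consider the basic commutator
\[
c=gu_0g^{-1}u_0^{-1}=gu'g^{-1}u'.
\]
On $\langle e_0,e_1,e_2\rangle\otimes W$ it acts as $(J_1J_0)^2$. The map $J_1J_0$ sends $e_0,e_1,e_2$ to $e_0+e_1+e_2$, $-e_1-e_2$, $-e_2$, so its square sends them to $e_0-e_2$, $e_1+2e_2$, $e_2$. In addition, $c$ cyclically permutes $W_\infty$, $e_3\otimes W'$, and $gW_\infty$, respecting their identifications with $W'$. It is the identity on all other summands. It follows that $c^3=1+3N_0$, where
\[
N_j=e_{j+2}(2e_{j+1}^*-e_j^*)\otimes1.
\]
The set of basic commutators is invariant under conjugation by $a$, so $N_j\in\cA_3$ for all $j$. For $0\leq h<r$ we get
\[
N_{j+h}\cdots N_{j+1}N_j=2^h\,e_{j+h+2}(2e_{j+1}^*-e_j^*)\otimes1\in\cA_{3r}.
\]
The covectors $2e_{j+1}^*-e_j^*$ form a basis, because $1/2$ is not an eigenvalue of the cyclic shift. Hence $e_ie_j^*\otimes1\in\cA_{3r}$ for all $i,j$.

The operators $e_0e_j^*\otimes1$ and $(e_0e_j^*\otimes1)c$ lie in $\cA_{3r+1}$ and have image in $V_0$. The common kernel of the former is $W_\infty$, and $cW_\infty\cap W_\infty=0$. This gives the first assertion. For the second, the spaces $(e_je_0^*\otimes1)V_0$ span $\bigoplus_je_j\otimes W$, and the image of this sum under $c$ contains $W_\infty$.
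\end{proof}

\subsection{The parameters}
From now on, implied constants depend only on $m$. Let $\kappa$ be the coefficient of $|\partial\Lambda|$ in \eqref{hypothesis}, and put
\begin{align*}
p&=\big\lceil(1+k)^{1/(m+3)}\big\rceil\geq2,& Q&=p+3m+6,& r&=4Q,\\
q&=mp,& B&=B(r,3r+1).
\end{align*}
Then $B$ is a multiple of $r$, and $B=O(p^{m+1})$. Since $r=O(1+\log_2D)$, the inequality $D\geq r^2$ holds as soon as $D\geq D_0(m)$. If $D<D_0(m)$, then the theorem follows from Theorem \ref{theorem1} for $C$ large, because \eqref{hypothesis} forces every side of $\Lambda$ to be at least $2\kappa\geq2C$. So we assume that $D\geq r^2$.

We take $C$ so large that
\begin{equation}\label{kappa}
2\kappa\Big(1-\frac1p\Big)\geq\frac Qp\,(2k+2)+(2q+1)B+2r.
\end{equation}
This is possible because the right-hand side, divided by $1-1/p$, is
\[
2k+O\Big(\frac{1+k}p+p^{m+2}\Big)=2k+O\Big((1+k)^{1-\frac1{m+3}}\Big).
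\]

Let $\theta_\mu=2\kappa/L_\mu$; roughly, this is the fraction of the sites that direction $\mu$ will use. The hypothesis \eqref{hypothesis} says that $\sum_\mu\theta_\mu\leq1$. Let $b_\mu=\lceil\theta_\mu p\rceil$. Then
\[
\sum_{\mu=1}^m(b_\mu+2)\leq p+3m=\#K,
\]
so we may choose pairwise disjoint sets $R_\mu\subset K$ with $\#R_\mu=b_\mu+2$. In direction $\mu$ we use the $r$-system that Lemma \ref{lemmasystem} associates with $R_\mu$. By Remark \ref{remarkopen}, it remains to prove that the resulting tensor is injective on $\Lambda$.

\subsection{The pictures}
Cut the $\mu$th side of $\Lambda$ into $n_\mu=\lfloor L_\mu/B\rfloor$ consecutive intervals. All have length $B$, except that the last one has length in $[B,2B)$. By \eqref{kappa} we have $n_\mu>2q$. This divides $\Lambda$ into blocks indexed by $z\in\prod_\mu\{1,\ldots,n_\mu\}$. We say that the coordinate $z_\mu$ is \emph{outer} if it is among the first $q$ or the last $q$ possible values, and \emph{inner} otherwise.

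Call the block $z$ a \emph{$\mu$-block} if $z_\mu$ is outer and $|z|\equiv\mu\pmod q$. Since $q\geq m$, no block is a $\mu$-block for two different $\mu$. Every $\mu$-line meets exactly two $\mu$-blocks. One is among its first $q$ blocks, and we call it the \emph{entrance} of the line. The other is among its last $q$ blocks, and we call it the \emph{exit}.

Let $\ell$ be a $\mu$-line. Call a site of $\ell$ \emph{available} to $\ell$ if its block $z$ has $z_\mu$ inner and is not a $\nu$-block for any $\nu$. Of the $n_\mu-2q$ blocks along $\ell$ with $z_\mu$ inner, at most
\[
m\lceil(n_\mu-2q)/q\rceil\leq mn_\mu/q=n_\mu/p
\]
are excluded by the second condition. So the number of sites available to $\ell$ is at least
\[
B\big(n_\mu(1-1/p)-2q\big)\geq L_\mu(1-1/p)-(2q+1)B.
\]
The excluded blocks have length $B\equiv0\pmod r$ in direction $\mu$. Hence, as $x$ runs through the available sites in order, $|x|$ runs through consecutive residues modulo $r$. A \emph{period} of $\ell$ is a run of $r$ successive available sites with residues $0,\ldots,r-1$. Let $h_\ell$ be the number of periods of $\ell$. Fewer than $2r$ available sites lie outside the periods. Using $b_\mu\geq\theta_\mu p$, $\theta_\mu\leq1$, and \eqref{kappa}, we obtain
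\begin{equation}\label{enough}
\begin{split}
4b_\mu h_\ell&\geq\frac pQ\,\theta_\mu\Big(L_\mu(1-1/p)-(2q+1)B-2r\Big)\\
&\geq\frac pQ\Big(2\kappa(1-1/p)-(2q+1)B-2r\Big)\geq2k+2\geq2\lceil\log_dE\rceil.
\end{split}
\end{equation}

We say that $\ell$ \emph{owns} those sites $x$ of its periods for which $|x|\bmod Q\in R_\mu$. The sets $R_\mu$ are disjoint, so each site has at most one owner. We consider the pictures $\sigma$ constructed as follows:
\begin{itemize}
\item[(a)] For each line $\ell$, of direction $\mu$ say, choose a word $w_\ell$ of length $4b_\mu h_\ell$. Cut it into $h_\ell$ words of length $4b_\mu$. On the sites owned by $\ell$ in its successive periods, write the letters that Lemma \ref{lemmasystem}(i) assigns to these words.
\item[(b)] For each $\mu$, write a $\mu$-neutral picture on each $\mu$-block.
\item[(c)] Write $0$ on all remaining sites.
\end{itemize}

\subsection{The span of the pictures}
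Let $\ell$ be a $\mu$-line. Splitting it at its entrance and its exit gives
\begin{equation}\label{factorization}
[\sigma]_\ell=G'_\ell\,Y'_\ell\,H_\ell\,Y_\ell\,G_\ell.
\end{equation}
Here $Y_\ell$ and $Y'_\ell$ are the contributions of the entrance and the exit, while $G_\ell$, $H_\ell$, and $G'_\ell$ come from the sites before, between, and after them. The $\nu$-blocks with $\nu\neq\mu$ contribute $1$. So the invertible matrices $G_\ell,H_\ell,G'_\ell$ depend only on the words chosen in (a).

Fix these words. By Lemma \ref{lemmainsertion}, the choices in (b) let us prescribe all the $Y_\ell$ and $Y'_\ell$ independently as products of at most $3r+1$ basic commutators. By multilinearity, the span of the operators $[\sigma]$ therefore contains
\begin{equation}\label{tensors}
\bigotimes_{\ell\in\cL(\Lambda)}G'_\ell\,Y'_\ell\,H_\ell\,Y_\ell\,G_\ell
\end{equation}
for all words $w_\ell$ and all $Y_\ell,Y'_\ell\in\cA_{3r+1}$. From now on we allow only those $Y_\ell$ whose image lies in $V_0$. We make two observations.

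\smallskip
\emph{First, the product $Y'_\ell H_\ell Y_\ell$ depends only on the triple $(w_\ell,Y_\ell,Y'_\ell)$, and these products span $\End(V)$ as the triple varies.}

Outside the $\nu$-blocks, any nonzero letter on $\ell$ which is not owned by $\ell$ is owned by a line of another direction. It thus sits at a site with $|x|\bmod Q\in K\setminus R_\mu$. By Lemma \ref{lemmasystem}(i), such letters do not change the action of a period on $V_0$. Outside the periods they act trivially on $V_0$, as noted at the start of the proof of (i). Hence
\[
H_\ell(e_0\otimes v)=e_0\otimes X(w_\ell)v\qquad\text{for all }v\in W.
\]
This proves the statement about dependence. By \eqref{enough} and Theorem \ref{theoremKS}, the matrices $X(w_\ell)$ span $\End(W)$. So the span of the products contains every operator of the form $\xi\mapsto\varphi(Y_\ell\xi)\,Y'_\ell\eta$ with $\eta\in V_0$ and $\varphi\in V_0^*$. By Lemma \ref{lemmasystem}(ii), the covectors $\varphi\circ Y_\ell$ span $V^*$ and the vectors $Y'_\ell\eta$ span $V$. So these operators span $\End(V)$.

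\smallskip
For the second observation, define the \emph{level} of a $\mu$-line to be the number of $\nu\neq\mu$ for which the coordinate $z_\nu$ of its blocks is outer.

\emph{Second, $G_\ell$ and $G'_\ell$ depend only on the words $w_{\ell'}$ of lines $\ell'$ whose level is greater than that of $\ell$.}

Let $x$ be a site of the $\mu$-line $\ell$ which lies before the entrance or after the exit, and let $z$ be its block. Then $z_\mu$ is outer. Suppose that $x$ is owned by a $\nu$-line $\ell'$. Then $z_\nu$ is inner. If $z$ has $j$ outer coordinates, it follows that $\ell$ has level $j-1$, whereas $\ell'$ has level $j$.

\smallskip
Now list the lines in order of nonincreasing level, and let $i_\ell=(w_\ell,Y_\ell,Y'_\ell)$. By the two observations, the factor of \eqref{tensors} belonging to $\ell$ depends only on $i_\ell$ and on the choices made for earlier lines. Once the earlier choices are fixed, $G_\ell$ and $G'_\ell$ are fixed invertible matrices, so this factor spans $\End(V)$ as $i_\ell$ varies. By Lemma \ref{lemmatriangular}, the operators \eqref{tensors} span $\bigotimes_\ell\End(V)$. Thus the tensor is injective on $\Lambda$, completing the proof. \qed

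\section{Concluding remarks and further questions}

\subsection{Product tensors suffice}
All of our examples have the form $T^s=A_1^s\otimes\cdots\otimes A_m^s$. So Theorems \ref{theorem1}--\ref{theorem3} remain true for a generic tensor of this form, which has only $mdD^2$ parameters. The examples of Section \ref{sectionnormal} are explicit, use only two letters, and have the same unitary matrices in every direction.

\subsection{Parent Hamiltonians}
By \cite{PVCW}, if a torus is tiled by boxes on which $T$ is injective, then the PEPS of $T$ is the unique ground state of a frustration-free Hamiltonian whose terms act on pairs of adjacent tiles. By Theorem \ref{theorem3}, this applies to almost every tensor of any physical dimension $d\geq2$, on every sufficiently large torus, with tiles of side $O_m(1+\log_dD)$.

\subsection{Open question}
We do not expect the exponent in \eqref{hypothesis} to be optimal. For cubes, when $d$ is an $m$th power, the construction of \cite{JC} already has a bounded error term. Our argument does not decide the following.

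\begin{question}\label{question}
Is there a constant $C=C(m)$ such that a generic tensor is injective on every box with $|\Lambda|\geq(\log_dD+C)|\partial\Lambda|$? For which $m$, $d$, and $D$ is the necessary condition \eqref{count} itself sufficient?
\end{question}

\begin{thebibliography}{99}

\bibitem{Barrington}
D.~A. Barrington, \emph{Bounded-width polynomial-size branching programs recognize exactly those languages in $NC^1$}, J. Comput. System Sci. \textbf{38} (1989), 150--164.

\bibitem{CFSSM}
S.~X. Cui, M.~H. Freedman, O.~Sattath, R.~Stong, and G.~Minton, \emph{Quantum max-flow/min-cut}, J. Math. Phys. \textbf{57} (2016), 062206.

\bibitem{FNW}
M.~Fannes, B.~Nachtergaele, and R.~F. Werner, \emph{Finitely correlated states on quantum spin chains}, Comm. Math. Phys. \textbf{144} (1992), 443--490.

\bibitem{GLW}
F.~Gesmundo, J.~M. Landsberg, and M.~Walter, \emph{Matrix product states and the quantum max-flow/min-cut conjectures}, J. Math. Phys. \textbf{59} (2018), 102205.

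\bibitem{Hastings}
M.~B. Hastings, \emph{The asymptotics of quantum max-flow min-cut}, Comm. Math. Phys. \textbf{351} (2017), 387--418.

\bibitem{JC}
Y.~Jia and \'A.~Capel, \emph{A generic quantum Wielandt's inequality}, Quantum \textbf{8} (2024), 1331.

\bibitem{KS}
I.~Klep and \v S.~\v Spenko, \emph{Sweeping words and the length of a generic vector subspace of $M_n(\mathbb F)$}, J. Combin. Theory Ser. A \textbf{143} (2016), 56--65.

\bibitem{MSV}
M.~Micha{\l}ek, T.~Seynnaeve, and F.~Verstraete, \emph{A tensor version of the quantum Wielandt theorem}, SIAM J. Matrix Anal. Appl. \textbf{40} (2019), 1125--1130.

\bibitem{MGPSC}
A.~Molnar, J.~Garre-Rubio, D.~P\'erez-Garc\'ia, N.~Schuch, and J.~I. Cirac, \emph{Normal projected entangled pair states generating the same state}, New J. Phys. \textbf{20} (2018), 113017.

\bibitem{PVCW}
D.~P\'erez-Garc\'ia, F.~Verstraete, J.~I. Cirac, and M.~M. Wolf, \emph{PEPS as unique ground states of local Hamiltonians}, Quantum Inf. Comput. \textbf{8} (2008), 650--663.

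\bibitem{PVWC}
D.~P\'erez-Garc\'ia, F.~Verstraete, M.~M. Wolf, and J.~I. Cirac, \emph{Matrix product state representations}, Quantum Inf. Comput. \textbf{7} (2007), 401--430.

\bibitem{SPWC}
M.~Sanz, D.~P\'erez-Garc\'ia, M.~M. Wolf, and J.~I. Cirac, \emph{A quantum version of Wielandt's inequality}, IEEE Trans. Inform. Theory \textbf{56} (2010), 4668--4673.

\end{thebibliography}
\end{document}
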